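# The sharp bound on the number of ergodic currents dual to a real tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulbois and Hilion proved that a free $F_N$-tree with dense orbits is dual to at most $3N-5$ projective classes of ergodic currents. For arational trees, Bestvina, Field and Kwak showed that the maximal number lies between $2N-6$ and $2N-1$. We prove that for every $N\ge 3$ the maximum is exactly $2N-2$ in both settings. The upper bound holds for every tree in the boundary of Outer space, once currents carried by point stabilizers are discarded. Our extremal trees are uniquely ergometric, which answers a question of Bestvina, Field and Kwak.

## 1. Introduction

Let $F=F_N$ be the free group of rank $N\ge2$. Let $\overline{cv}_N$ be the space of nontrivial minimal very small actions of $F$ on $\mathbb R$-trees. Its projectivization $\overline{CV}_N$ is the compactified Outer space. A *current* is an $F$-invariant, flip-invariant Radon measure on $\partial^2F=(\partial F\times\partial F)\setminus\Delta$. It is *dual* to a tree $T$ if the Kapovich–Lustig intersection number $\langle T,\mu\rangle$ vanishes. We always count nonzero ergodic currents up to scale.

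### Previous results

* Coulbois and Hilion [CH16] proved that a free tree with dense orbits has at most $3N-5$ ergodic dual currents.
* A tree in the boundary of Outer space is *arational* if no nontrivial proper free factor fixes a point or acts with dense orbits on a subtree [Re]. Building on Namazi–Pettet–Reynolds [NPR], Bestvina, Field and Kwak [BFK] proved that for $N\ge5$ the maximal number of ergodic currents dual to an arational tree lies in $[2N-6,\,2N-1]$. For $N=3,4$ they obtain the lower bound $N-1$.

The paper [BFK] also asks whether, for a non-geometric (that is, free) arational tree, the simplex of dual currents and the simplex of length measures always have the same dimension.

### New results

Call a current $\mu$ *non-peripheral* for $T$ if $\mu(\partial^2\mathrm{Stab}(x))=0$ for all $x\in T$. If $T$ is free, every current is non-peripheral.

**Theorem A.** *Every tree $T\in\overline{cv}_N$ has at most $2N-2$ non-peripheral ergodic dual currents. In particular, a free tree has at most $2N-2$ ergodic dual currents.*

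Peripheral currents must be excluded, since a non-cyclic point stabilizer carries infinitely many ergodic currents.

**Theorem B.** *For every $N\ge3$ there is a free arational tree $T\in\overline{cv}_N$, with dense orbits, that has exactly $2N-2$ ergodic dual currents. Each of these currents is dual to no tree of $\overline{cv}_N$ other than the multiples of $T$.*

**Corollary C.** *Let $N\geq 3$.*

1. *The maximal number of ergodic dual currents is exactly $2N-2$, both among free trees with dense orbits and among arational trees.*
2. *There is a free arational tree whose simplex of dual currents has dimension $2N-3$ and whose simplex of length measures is a point. So the question of [BFK] has a negative answer.*

### Method and credit

As in [CH16], the upper bound uses an infinite sequence of unfoldings of a graph. In place of the Rips and splitting inductions of [CH14, CHR], we obtain this sequence from a Whitehead-type cut vertex lemma for currents (Section 3). The lemma needs neither freeness nor indecomposability.

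In Section 4 we assign long edges to currents and add the edges in order of length. This idea comes from [LM, NPR, BFK] and leads to the bound $2N-1$. We add an induction that handles loops of bounded length, and an analysis of the equality case. Equality would force the girth of the graphs both to tend to infinity and to be eventually constant.

The examples (Sections 5 and 6) use nested neighbourhoods, as in Gabai [Ga] and Mann–Reynolds [MR]. The new ingredient is a system of $2N-2$ conjugacy classes together with an automorphism that shifts it. Composed with a large twist, this automorphism replaces one class by a projectively close one and preserves all the others.

## 2. Background

We view elements of $\partial^2F$ as oriented lines in the Cayley tree of a basis. The lines through the vertex $1$ form the compact space $X$ of bi-infinite reduced words. Restriction to $X$ identifies currents with finite measures on $X$ that are invariant under the shift and under inversion [Ka]. A current is *normalized* if this measure is a probability measure. Normalized currents form the compact metrizable space $\mathcal P$ of projective currents.

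Currents have ergodic decompositions, and non-proportional ergodic currents are mutually singular. We write $\eta_g$ for the counting current of $g\neq1$, and $[g]\in\mathcal P$ for its projective class. These classes are dense in $\mathcal P$ [Ka].

In a very small tree, the stabilizer of a nondegenerate arc is trivial or maximal cyclic, and tripod stabilizers are trivial. Point stabilizers are finitely generated [GL]. We write $\|g\|_T$ for translation length. Automorphisms act by $\varphi\eta_g=\eta_{\varphi(g)}$ and $\|g\|_{\varphi T}=\|\varphi^{-1}(g)\|_T$. The dual lamination of $T$ is
$$L(T)=\bigcap_{\varepsilon>0}\overline{\{(g^{-\infty},g^{+\infty}) : g\ne1,\ \|g\|_T<\varepsilon\}}.$$

We use the following published results.

**(F1)** [KL09, KL10] The intersection form is continuous, $\mathrm{Aut}(F)$-invariant, homogeneous in the tree and linear in the current. It satisfies $\langle T,\eta_g\rangle=\|g\|_T$. We have $\langle T,\mu\rangle=0$ if and only if $\operatorname{supp}\mu\subset L(T)$. A current with full support is dual to no tree.

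**(F2)** [LL, CHL07, CHL08, CHL09] Suppose $T\in\overline{cv}_N$ has dense orbits. Then arc stabilizers are trivial. Let $\overline T$ be the metric completion and $\widehat T=\overline T\cup\partial T$. A *direction* at $x$ is a component of $\widehat T\setminus\{x\}$, and the directions generate the *observers' topology*. There is an equivariant map $\mathcal Q:\partial F\to\widehat T$, continuous for this topology, such that
$$L(T)=\{(\xi,\xi')\in\partial^2F:\mathcal Q(\xi)=\mathcal Q(\xi')\}.$$
The induced map on $L(T)$, also written $\mathcal Q$, takes values in $\overline T$ and is continuous for the metric topology.

**(F3)** [CH14] If $T$ has dense orbits, only countably many points have more than two preimages in $\partial F$ under $\mathcal Q$. Indeed, the $\mathcal Q$-index of $T$ is finite by the main theorem of [CH14], so there are finitely many orbits of such points with trivial stabilizer. Only countably many points have nontrivial stabilizer, since arc stabilizers are trivial.

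**(F4)** [Le] If $T\in\overline{cv}_N$ does not have dense orbits, it is a graph of actions. Precisely, there is an equivariant $1$-Lipschitz collapse map from $T$ onto a nontrivial minimal simplicial metric tree $T_0$ with finitely many orbits of edges. Edge stabilizers of $T_0$ are arc stabilizers of $T$. Each vertex group $H_v$ is finitely generated and acts with dense orbits on the preimage $T_v$ of $v$, which is a subtree and may be a point.

**Lemma 2.1.** *Suppose $T$ has dense orbits and $\mu$ is a non-peripheral dual current. Then $\mu\{\ell\in L(T):\mathcal Q(\ell)=x\}=0$ for every $x\in\overline T$.*

*Proof.* Suppose not. After translating $x$, the set $E=\{\ell\in X\cap L(T):\mathcal Q(\ell)=x\}$ has positive measure. By Poincaré recurrence, almost every $\ell\in E$ contains, in each of its two directions, infinitely many vertices $g$ with $g^{-1}\ell\in E$. Each such $g$ fixes $x$, by equivariance. Hence $\mu(\partial^2\mathrm{Stab}(x))>0$.

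A nontrivial element fixing $x$ also fixes a point of $T$, and arc stabilizers are trivial. So $x\in T$, a contradiction. ∎

## 3. Unfolding a diffuse current

Fix a tree $T\in\overline{cv}_N$ with dense orbits. Let $H\le F$ be a nontrivial free factor, possibly $F$ itself, of rank $r$. We regard $\partial H$ as a subspace of $\partial F$. Call a current $\mu$ of the group $H$ *diffuse* if it is supported in $L(T)\cap\partial^2H$ and
$$\mu\{\ell:\mathcal Q(\ell)=x\}=0\quad\text{for every }x\in\overline T.$$

An *$H$-graph* is a finite connected graph $G$ with no vertex of valence one, together with an identification $\pi_1G=H$. Vertices of valence two are allowed. Elements of $\partial^2H$ are oriented lines in the universal cover $\widetilde G$.

The *weight* $\mu(p)$ of a finite reduced edge path $p$ in $G$ is the measure of the set of oriented lines containing a given lift of $p$. Reversing $p$ does not change its weight. A *turn* at a vertex $v$ is a pair $\{h,h'\}$ of distinct oriented edges starting at $v$, and its weight is $\mu(\bar h h')$. We have
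$$\mu(h)=\sum_{h'\ne h}\mu(\bar hh'),\qquad \mu(\bar hh')\le\mu(h'),\tag{1}$$
where $h'$ ranges over the oriented edges starting at $v$.

A *cut* for $\mu$ is a partition $\{h\}\sqcup V'\sqcup V''$ of the oriented edges starting at some vertex, with $V'$ and $V''$ nonempty, such that every turn between $V'$ and $V''$ has weight zero.

**Lemma 3.1.** *If $r\ge2$ and $\mu$ is diffuse, then every $H$-graph has a cut for $\mu$.*

*Proof.* Suppose $G$ has no cut. An edge of weight zero at a vertex of valence at least three would give a cut, with $V'$ consisting of that edge. Weights do not change across vertices of valence two. So every edge has positive weight. Let $c>0$ be the least positive weight of a turn. By (1), every edge has weight at least $c$.

For an edge $e$ of $\widetilde G$, restrict $\mu$ to the lines crossing $e$ in a given direction, and let $\nu_e$ be the push-forward under $\mathcal Q$. This measure on $\overline T$ does not depend on the direction. It is finite, has mass at least $c$ and has no atoms. Its support is compact by (F2).

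*Step 1: a direction of small measure.* Fix an oriented edge $e_0$ and a point $q\in\operatorname{supp}\nu_{e_0}$. Let $p\ne q$ be a point of the support farthest from $q$. For $x$ in the open segment $(q,p)$, let $d_x$ be the direction at $x$ containing $p$. It is open, so $\nu_{e_0}(d_x)>0$.

As $x\to p$, the sets $d_x\cap\operatorname{supp}\nu_{e_0}$ decrease to $\{p\}$, so $\nu_{e_0}(d_x)\to0$. By (F3), we can choose $x$ and $d=d_x$ such that
$$0<\nu_{e_0}(d)<c$$
and $x$ has at most two preimages in $\partial F$.

Call an edge $e$ of $\widetilde G$ *inner* if $\nu_e$ is concentrated on $d$, *outer* if $\nu_e(d)=0$, and *mixed* otherwise. The edge $e_0$ is mixed. A turn between an inner edge and an outer edge has weight zero.

*Step 2: every vertex meets zero or two mixed edges.* Suppose $h$ is the only mixed edge at some vertex. Every line crossing $h$ crosses another edge at that vertex, so both inner and outer edges occur there. They give a cut, a contradiction. Therefore every mixed edge extends in both directions to a reduced ray of mixed edges.

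Let $\xi$ be the endpoint of such a ray. Each edge of the ray is crossed by a line of $L(T)$ with $\mathcal Q\in d$ and by one with $\mathcal Q\notin d$. As we move along the ray, the forward endpoints of these lines converge to $\xi$. The sets $d\cup\{x\}$ and $\widehat T\setminus d$ are closed in the observers' topology, so $\mathcal Q(\xi)=x$. Three mixed edges at one vertex would thus give three preimages of $x$. This proves Step 2.

*Step 3: propagation.* Let $e_0e_1e_2\cdots$ be a reduced ray of mixed edges. Let $\Lambda_j$ be the set of lines of $L(T)$ that cross $e_j$ in the forward direction and have $\mathcal Q\in d$. Suppose $\mu(\Lambda_j)<c$, and let $v$ be the vertex between $e_j$ and $e_{j+1}$.

A turn between $\bar e_j$ and an inner edge at $v$ has weight at most $\mu(\Lambda_j)<c$, so it has weight zero. If there were an inner edge at $v$, we would therefore get a cut: take $h=e_{j+1}$, let $V'$ consist of the inner edges, and let $V''$ consist of $\bar e_j$ and the outer edges. So all edges at $v$ other than $\bar e_j$ and $e_{j+1}$ are outer. It follows that $\Lambda_{j+1}=\Lambda_j$ up to a null set.

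By induction, almost every line in $\Lambda_0$ follows the whole ray. By Step 2, such a line has $\mathcal Q=x\notin d$. This contradicts $\mu(\Lambda_0)>0$. ∎

Fix a basis of $H$, with rose $R$. A *carrier* of $\mu$ is an $H$-graph $G$ with a marking-preserving homotopy equivalence $f:G\to R$ such that $f$ sends edges to edges and $\widetilde f$ is injective on $\mu$-almost every line of $\widetilde G$. We think of $f$ as labelling the edges of $G$ by letters.

Suppose a carrier $G$ has a cut $\{h\}\sqcup V'\sqcup V''$ at a vertex $v$. Define its *unfolding* $G'$ as follows. Replace $v$ by two vertices $v'$ and $v''$, and attach $V'$ to $v'$ and $V''$ to $v''$. Replace $h$ by two edges $h'$ and $h''$ that start at $v'$ and $v''$ and have a common terminal vertex. If $h$ is a loop, this terminal vertex is $v'$ or $v''$, according to whether $\bar h$ lies in $V'$ or $V''$.

The graph $G'$ has no vertex of valence one. The map $G'\to G$ identifying $h'$ with $h''$ and $v'$ with $v''$ is a fold and a homotopy equivalence.

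Almost every line of $\widetilde G$ avoids all turns of weight zero. Such a line lifts edge by edge to $\widetilde G'$: for each crossing of $h$, use $h'$ or $h''$ according to whether the turn at its initial vertex involves $V'$ or $V''$. So $G'$ is again a carrier, and it has one more edge. Starting from $R$ and applying Lemma 3.1 repeatedly, we obtain:

**Corollary 3.2.** *If $r\ge2$ and $\mu$ is diffuse, there is an infinite sequence of carriers $R=G_0\leftarrow G_1\leftarrow G_2\leftarrow\cdots$ in which each $G_{n+1}$ is an unfolding of $G_n$.*

## 4. The upper bound

**Proposition 4.1.** *With $T$ and $H$ as in Section 3, any family of pairwise mutually singular nonzero diffuse currents of $H$ has at most $2r-2$ members.*

*Proof.* We argue by induction on $r$. If $r=1$, then $\partial^2H$ is finite and there is no nonzero diffuse current.

Let $r\ge2$, and suppose that $\mu_1,\dots,\mu_{2r-1}$ are normalized, diffuse and pairwise mutually singular. Apply Corollary 3.2 to their sum, obtaining carriers $f_n:G_n\to R$. Write $\mu_i^n$ for the weights of $\mu_i$ in $G_n$. Almost every line of $\widetilde G_n$ maps isomorphically to the line of $\widetilde R$ with the same endpoints. So for every nonempty reduced word $w$,
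$$\mu_i(w)=\sum_{p\,:\,f_n(p)=w}\mu_i^n(p).\tag{2}$$
Paths whose label is not reduced have weight zero.

A *natural edge* of $G_n$ is an unoriented edge of the graph obtained by erasing the vertices of valence two. Let $\ell_n(E)$ be the number of edges in the natural edge $E$. All nondegenerate reduced subpaths of $E$ have the same weight $\mu_i^n(E)$. Put
$$m_i^n(E)=2\,\ell_n(E)\,\mu_i^n(E).$$
By (2), $\sum_E m_i^n(E)=1$.

Call a subsequence of $(G_n)$ *good* if the following hold along it.

* With valence-two vertices erased, the graphs are identified with one graph $\Gamma$, whose edges $E_1,\dots,E_s$ satisfy $\ell_n(E_1)\le\dots\le\ell_n(E_s)$.
* For some $b$ with $0\le b<s$, the words labelling $E_1,\dots,E_b$ do not depend on $n$, and $\ell_n(E_j)\to\infty$ for $j>b$.
* Every product $\ell_n(E_j)\,\mu_i^n(E_{j'})$ converges in $[0,\infty]$.

There are finitely many possibilities for $\Gamma$, and the number of edges of $G_n$ tends to infinity. So every subsequence has a good subsequence.

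Fix a good subsequence, and put $m_i(E)=\lim m_i^n(E)$. Let $\Gamma_j$ consist of all vertices of $\Gamma$ and the edges $E_1,\dots,E_j$. Let $j(i)$ be the largest $j$ with $m_i(E_j)>0$. Call $\mu_i$ *short* if $j(i)\le b$, and *long* otherwise. For a subgraph $\Delta\subset\Gamma$, put
$$\kappa(\Delta)=\sum_K(2\operatorname{rank}\pi_1K-1),$$
where $K$ ranges over the components of $\Delta$ that are not trees. Let $\beta$ be the number of such components of $\Gamma_b$.

*Step 1: there are at most $\kappa(\Gamma_b)-\beta$ short currents.*

Let $\mu_i$ be short. For fixed $L$, the total $\mu_i$-weight of the paths of length $L$ in $G_n$ that are not contained in $\Gamma_b$ is at most $L\sum_{j>b}m_i^n(E_j)$. This tends to zero. By (2), every word of positive $\mu_i$-weight therefore labels a path in the fixed finite labelled graph $\Gamma_b$.

By König's lemma, every line in $\operatorname{supp}\mu_i$ is read along a bi-infinite reduced path in $\Gamma_b$. Thus $\mu_i(\partial^2H_K)>0$ for some non-tree component $K$ of $\Gamma_b$, where $H_K$ is the free factor $\pi_1K$ of $H$. Its rank is less than $r$, because $K$ is a proper subgraph of a graph with no vertex of valence one.

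The restrictions of the $\mu_i$ to $\partial^2H_K$ are mutually singular diffuse currents of $H_K$. By induction, at most $2\operatorname{rank}H_K-2$ of them are nonzero. Summing over $K$ proves Step 1.

*Step 2: distinct long currents have distinct indices $j(i)$.*

Let $i\ne i'$, let $E=E_j$ with $j>b$, and let $\varepsilon>0$. By mutual singularity, there are a length $L$ and a set $\mathcal W$ of reduced words of length $L$ such that $\mathcal W$ has total $\mu_i$-weight less than $\varepsilon$, and its complement has total $\mu_{i'}$-weight less than $\varepsilon$.

For large $n$, the natural edge $E$ contains $2(\ell_n(E)-L+1)$ oriented subpaths of length $L$. Sorting them by whether their labels lie in $\mathcal W$, and using (2), we get
$$2(\ell_n(E)-L+1)\min\{\mu_i^n(E),\mu_{i'}^n(E)\}<2\varepsilon.$$
Let $n\to\infty$ and then $\varepsilon\to0$. This gives $\min\{m_i(E),m_{i'}(E)\}=0$, which proves Step 2.

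*Step 3: counting.*

For a long current $\mu_i$, let $Y_i$ be the union of the edges $E$ of $\Gamma$ with
$$\lim_n\ \ell_n(E_{j(i)})\,\mu_i^n(E)>0.$$
It contains $E_{j(i)}$. By (1), it has no vertex of valence one. It is contained in $\Gamma_{j(i)}$, since for $j>j(i)$ we have $2\ell_n(E_{j(i)})\mu_i^n(E_j)\le m_i^n(E_j)\to0$.

When $E_j$ is added to $\Gamma_{j-1}$, exactly one of the following happens.

| Type | Endpoints of $E_j$ | Increase of $\kappa$ |
|---|---|---|
| I | in the same component, which is a tree | 1 |
| II | in different components, neither a tree | 1 |
| III | in the same component, which is not a tree | 2 |
| IV | in different components, at least one a tree | 0 |

An edge $E_j$ of type IV lies in no subgraph of $\Gamma_j$ without vertices of valence one. So if $\mu_i$ is long, $E_{j(i)}$ is not of type IV. Since $\kappa(\Gamma)=2r-1$, Step 2 shows that there are at most $2r-1-\kappa(\Gamma_b)$ long currents. Adding the bound of Step 1 gives
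$$2r-1\le 2r-1-\beta .$$

Hence $\beta=0$. So $\Gamma_b$ is a forest and all $2r-1$ currents are long. The edges $E_{j(i)}$ then account for the entire increase of $\kappa$. Thus there is no edge of type III, and every edge of type I is some $E_{j(i)}$.

*Step 4: the shape of $G_n$.*

Since $\Gamma_b$ is a forest, the girth of $G_n$ (the least number of edges in an embedded circle) tends to infinity along the subsequence.

Only edges of types I and III increase the first Betti number, so there are exactly $r$ edges of type I. Each creates an embedded circle in a component that was a tree. These $r$ circles are therefore pairwise disjoint.

Let $C$ be the circle created by $E_{j(i)}$. The component of $\Gamma_{j(i)}$ containing $C$ has rank one. So the component of $Y_i$ containing $E_{j(i)}$ is exactly $C$. Let $\{h,h'\}$ be the turn made by $C$ at a vertex of $\Gamma$. By (1),
$$\mu_i^n(\bar hh')\ \ge\ \mu_i^n(h)-\sum_{h''\ne h,h'}\mu_i^n(h'').$$
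Multiply by $\ell_n(E_{j(i)})$. The first term on the right then has a positive limit. The others tend to zero, since the edges $h''$ are not in $Y_i$. So for large $n$ this turn has positive weight. The turns of $C$ at vertices of valence two also have positive weight. A turn of positive weight is not folded by $f_n$, so $f_n$ immerses $C$.

Every subsequence has a good subsequence, so these conclusions hold for the full sequence:

> The girth of $G_n$ tends to infinity. For all large $n$, the graph $G_n$ contains $r$ pairwise disjoint embedded circles, each immersed by $f_n$.

Since $G_n$ has rank $r$, every edge outside these circles is separating. In particular, they are its only embedded circles.

*Step 5: the girth is eventually constant.*

Take $n$ large. The fold $G_{n+1}\to G_n$ identifies only $h'$ with $h''$ and $v'$ with $v''$. Let $C$ be an embedded circle in $G_{n+1}$.

Suppose $C$ contains both $v'$ and $v''$. The path $h'\bar h''$ is an embedded arc between two points of $C$, so it crosses no separating edge. Since the circles are disjoint, this path lies in $C$. But $f_{n+1}$ folds the path and immerses $C$, a contradiction.

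So $C$ embeds in $G_n$, with the same length. Distinct circles have distinct images, since the fold is a homotopy equivalence. Thus the $r$ circles of $G_{n+1}$ map isomorphically onto the $r$ circles of $G_n$, and the two graphs have the same girth. This contradicts Step 4. ∎

**Proof of Theorem A.** If $T$ has dense orbits, apply Lemma 2.1 and Proposition 4.1 with $H=F$.

Otherwise use (F4). Let $v$ range over representatives of the vertex orbits of $T_0$, and let $r_v$ be the rank of $H_v$. If $T_v$ is a point, put $L_v=\partial^2H_v$. If not, then $r_v\ge2$, and the minimal $H_v$-subtree of $T_v$ is very small with dense orbits. In that case let $L_v\subset\partial^2H_v$ be its dual lamination.

An element whose translation length in $T$ is less than the shortest edge length of $T_0$ is conjugate into some $H_v$. Each $H_v$ is finitely generated, so a compact subset of $\partial^2F$ meets only finitely many translates of $\partial^2H_v$. By the definition of $L(T)$, it follows that $L(T)$ is contained in the union of the translates of the sets $L_v$.

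So a nonzero non-peripheral dual current gives positive mass to some $L_v$ with $T_v$ nondegenerate. Its restriction to $L_v$ is a non-peripheral current of $H_v$ dual to the minimal subtree of $T_v$. Restriction preserves mutual singularity. By Lemma 2.1 and Proposition 4.1, applied to each such $H_v$, the number of non-peripheral ergodic dual currents is at most $\sum_{r_v\ge1}(2r_v-2)$.

The edge groups are trivial or infinite cyclic, so the Euler characteristic gives
$$N-1=\sum_v(r_v-1)+\#\{\text{edges of }T_0/F\text{ with trivial group}\}.$$
By minimality, a vertex with trivial group has valence at least two, and all its edges have trivial group. So there are at least as many such edges as such vertices. Hence $\sum_{r_v\ge1}(r_v-1)\le N-1$. ∎

## 5. A shift and a family of twists

From now on $N\ge3$ and $k=2N-2$. Fix a basis $y_1,\dots,y_N$ of $F$. Put $A=\langle y_1,\dots,y_{N-1}\rangle$ and $t=y_N$. Let $S$ be the Bass–Serre tree of $F=A*\langle t\rangle$. Define
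$$(w_1,\dots,w_k)=(y_1,\ \dots,\ y_N,\ \ y_1y_2,\ y_2y_3,\ \dots,\ y_{N-2}y_{N-1}).$$
Every $w_i$ is elliptic in $S$, and the currents $\eta_{w_i}$ have pairwise disjoint supports.

**Lemma 5.1.** *There is $\rho\in\mathrm{Aut}(F)$ with the following properties.*

1. *For $i<k$, the element $\rho(w_i)$ is conjugate to $w_{i+1}$. The element $\rho(w_k)$ is hyperbolic in $S$.*
2. *There is no tree in $\overline{cv}_N$ in which each of $A$ and $\rho(A)$ fixes a point.*
3. *For every $g\ne1$ there is $j\ge0$ such that $\rho^{-j}(g)$ is hyperbolic in $S$.*

*Proof.* **Parts 1 and 2 for $N\ge4$.** Put $\rho(y_i)=y_{i+1}$ for $i<N$, and $\rho(y_N)=y_1y_2$. Part 1 is immediate, with $\rho(w_k)=y_{N-1}y_N$.

Suppose $A$ fixes $p$ and $\rho(A)=\langle y_2,\dots,y_N\rangle$ fixes $p'$. The non-cyclic group $\langle y_2,y_3\rangle$ fixes $[p,p']$, so $p=p'$. This point is then fixed by $F$, a contradiction.

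**Parts 1 and 2 for $N=3$.** Write $a,b,c$ for the basis, and put $e=ab$ and $z=ce$. Define
$$\rho(a)=b,\qquad\rho(b)=zcz^{-1},\qquad\rho(c)=zez^{-1}.$$
Since $z\in\langle c,e\rangle$, the images generate $\langle b,c,e\rangle=F$, so $\rho$ is an automorphism. Here $(w_1,\dots,w_4)=(a,b,c,e)$. The word $\rho(e)=b\cdot cab\,c\,b^{-1}a^{-1}c^{-1}$ is cyclically reduced and involves both $a$ and $c$. This gives part 1.

Suppose $A=\langle b,e\rangle$ fixes $p$ and $\rho(A)=\langle b,zcz^{-1}\rangle$ fixes $p'$. Then $b$ fixes $[p,p']$. The subtree $C=\mathrm{Fix}(c)$ is nonempty, and $p\notin C$ since $F$ fixes no point. Let $q$ be the point of $C$ nearest to $p$, so that $q$ is the midpoint of $[p,cp]$. Put $x=c^{-1}p'$, which lies in $eC$. The point of $eC$ nearest to $p=ep$ is $eq$, so $eq\in[p,x]$.

If $q\notin[p,x]$, then $[q,p]$ and $[q,x]$ share a nondegenerate initial segment $I$. The segment $[q,p']=c[q,x]$ begins with $cI\subset[q,cp]$. So $[p,p']$ contains $I\cup cI$. Then $b$ and $c^{-1}bc$ both fix $I$, which is impossible since they do not commute.

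If $q\in[p,x]$, then $eq=q$, as both points lie on $[p,x]$ at the same distance from $p$. So $e$ fixes $[p,q]$, and $zcz^{-1}\in\langle c,e\rangle$ fixes $[q,p']$. Since $[p,q]\subset[p,p']\cup[p',q]$, some nondegenerate arc is fixed by $e$ and by one of $b$ and $zcz^{-1}$. Neither commutes with $e$, a contradiction.

**Part 3.** We first check the following statement.

> $(*)$ An element that is elliptic in both $S$ and $\rho S$ is conjugate into $\langle y_2,\dots,y_{N-1}\rangle$, $\langle w_N\rangle$ or $\langle w_{N+1}\rangle$.

Such an element is conjugate into $\rho(A)$ or $\langle\rho(t)\rangle$, and $\rho(t)$ is conjugate to $w_{N+1}$. For $N\ge4$, we have $\rho(A)=\langle y_2,\dots,y_N\rangle$, and $(*)$ is clear. For $N=3$, an element of $\rho(A)$ that is not conjugate to a power of $b$ or $c$ is conjugate to a product of words $b^{i}\,cab\,c^{j}\,b^{-1}a^{-1}c^{-1}$ with $i,j\neq0$. Such a product is cyclically reduced and hyperbolic in $S$. So $(*)$ holds.

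Now suppose $g\neq1$ and $h_j=\rho^{-j}(g)$ is elliptic in $S$ for all $j\ge0$. Then $(*)$ applies to every $h_j$. If some $h_j$ is conjugate to a power of $w_i$, then $h_{j+i-1}$ is conjugate to a nontrivial power of $w_1=y_1$. This contradicts $(*)$.

So every $h_j$ is conjugate into $\langle y_2,\dots,y_{N-1}\rangle$. For $N=3$ this group is $\langle w_2\rangle$, which has just been excluded. For $N\ge4$, the map $\rho^{-1}$ lowers every index in the cyclically reduced word of $h_j$ by one. So $y_1$ eventually appears, again a contradiction. ∎

Let $\mathcal K\subset\overline{CV}_N$ be the set of projective classes of trees in which $A$ fixes a point. Equivalently, every element of $A$ is elliptic. So $\mathcal K$ is compact, and it contains $S$.

Call $u\in A$ *filling* if it is not a proper power and is hyperbolic in every nontrivial minimal very small $A$-tree. If $A$ fixes no point of $Y\in\overline{cv}_N$, its minimal subtree is such an $A$-tree. So for filling $u$,
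$$\|u\|_Y=0\iff Y\in\mathcal K.\tag{3}$$

For filling $u$, let $Z_u$ be the Bass–Serre tree of $F=A*_{\langle u\rangle}\langle u,t\rangle$, with edges of length one. Since $\langle u\rangle$ is malnormal in $F$, this tree is very small. It lies in $\mathcal K$.

Let $D_u$ be the automorphism that is the identity on $A$ and sends $t$ to $utu^{-1}$. It preserves the conjugacy class of every element that is elliptic in $S$.

**Lemma 5.2.** *Let $U\subset\mathcal P$ be an open neighbourhood of $[y_1]$, and let $\Omega\subset F$ be a finite set of elements that are hyperbolic in $S$. There is a filling $u$ with $[u]\in U$ such that every element of $\Omega$ is hyperbolic in $Z_u$.*

*Proof.* The space $\mathcal P(A)$ of projective currents of $A$ embeds continuously in $\mathcal P$, as the measures on words that avoid $t^{\pm1}$. Note that $A$ has rank at least two. Let $O\subset\mathcal P(A)$ be the set of currents dual to no very small $A$-tree. It is open, by (F1) and the compactness of $\overline{CV}_{N-1}$. It is dense, since it contains all currents of full support.

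So $O\cap U$ is a nonempty open subset of $\mathcal P(A)$. It therefore contains $[u]$ for some $u\in A$ that is not a proper power. This $u$ is filling, and so are its infinitely many conjugates in $A$, all of which have the same current.

Suppose $g\in\Omega$ is elliptic in $Z_u$. Then $g$ is conjugate into $\langle u\rangle*\langle t\rangle$. So the $A$-syllables of its cyclic normal form in $A*\langle t\rangle$ are nontrivial powers of $u$. This determines $u$ up to inversion. Hence $\Omega$ excludes only finitely many choices of $u$. ∎

The next lemma is a standard computation for Dehn twists; compare [CL].

**Lemma 5.3.** *Let $u$ be filling.*

1. *For every $g\ne1$, we have $\frac1m\eta_{D_u^{\pm m}(g)}\to\|g\|_{Z_u}\,\eta_u$ as $m\to\infty$.*
2. *Every neighbourhood of $Z_u$ in $\overline{CV}_N$ contains $D_u^m\rho\,\mathcal K$ for all large $m$.*

*Proof.* (1) The automorphism $D_u$ is the identity on $A$ and is conjugation by $u$ on $\langle u,t\rangle$. So if $g$ is elliptic in $Z_u$, its conjugacy class is fixed and the limit is zero.

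Otherwise $g$ is conjugate to $a_1b_1\cdots a_sb_s$, with $a_j\in A\setminus\langle u\rangle$ and $b_j\in\langle u,t\rangle\setminus\langle u\rangle$, and $\|g\|_{Z_u}=2s$. Then $D_u^{\pm m}(g)$ is conjugate to
$$\prod_{j=1}^s a_j\,u^{\pm m}\,b_j\,u^{\mp m}.$$
Since $\langle u\rangle$ is maximal cyclic, the axis of $u$ in the Cayley tree has bounded overlap with its translate by each $a_j$ and each $b_j$. So the cancellation in this cyclic word is bounded independently of $m$. Apart from boundedly many letters, the reduced cyclic word consists of $2s$ blocks, each with $m-O(1)$ periods of $u^{\pm1}$. Counting subwords gives the limit.

(2) By Lemma 5.1(2), the sets $\rho\mathcal K$ and $\mathcal K$ are disjoint. By (3), $u$ is hyperbolic in every tree of $\rho\mathcal K$.

Take any trees $Y_m\in\rho\mathcal K$. Every subsequence has a further subsequence along which suitable representatives converge in $\overline{cv}_N$ to some $Y\in\rho\mathcal K$. Along it, by part 1 and (F1),
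$$\tfrac1m\|g\|_{D_u^mY_m}=\big\langle Y_m,\tfrac1m\eta_{D_u^{-m}(g)}\big\rangle\longrightarrow\|u\|_Y\,\|g\|_{Z_u}$$
for every $g\neq1$. Since $\|u\|_Y>0$, the trees $D_u^mY_m$ converge projectively to $Z_u$. ∎

## 6. The extremal trees

We now prove Theorem B. Enumerate $F\setminus\{1\}$ as $g_1,g_2,\dots$, and fix a metric on $\overline{CV}_N$. We will choose filling elements $u_n$ and positive integers $m_n$, and put
$$\Phi_0=\mathrm{id},\qquad\Phi_n=\Phi_{n-1}\,D_{u_n}^{m_n}\,\rho .$$

Index the coordinates of $\mathcal P^k$ by $\mathbb Z/k$. Let $\tau_n\in\mathcal P^k$ be the point whose coordinate $n+i$ is $[\Phi_n(w_i)]$, for $1\le i\le k$.

For $i<k$, the element $\Phi_n(w_i)$ is conjugate to $\Phi_{n-1}(w_{i+1})$. This follows from Lemma 5.1(1), since $D_{u_n}$ preserves the conjugacy class of $w_{i+1}$. So $\tau_n$ differs from $\tau_{n-1}$ only in coordinate $n$, where
$$[\Phi_{n-1}(y_1)]\quad\text{is replaced by}\quad[\Phi_{n-1}D_{u_n}^{m_n}\rho(w_k)].\tag{4}$$

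### The inductive choice

Put $U_0=\mathcal P^k$ and $W_0=\overline{CV}_N$. For $n\ge1$, we choose $u_n$, $m_n$ and open sets $U_n\subset\mathcal P^k$ and $W_n\subset\overline{CV}_N$ with the following properties.

* **(a)** $\tau_n\in U_n$ and $\Phi_n\mathcal K\subset W_n$.
* **(b)** $\overline{U_n}\subset U_{n-1}$, $\overline{W_n}\subset W_{n-1}$ and $\operatorname{diam}W_n<1/n$.
* **(c)** If $j\le n$ and $g_j$ is hyperbolic in $\Phi_{n-1}S$, then $g_j$ is hyperbolic in every tree of $W_n$.
* **(d)** Every tree dual to coordinate $n$ of a point of $U_n$ lies in $W_{n-1}$.
* **(e)** There are pairwise disjoint clopen sets $X_{n,i}\subset X$, for $i\in\mathbb Z/k$, such that every $(\nu_i)\in U_n$ satisfies $\nu_i(X_{n,i})>1-2^{-n}$ for all $i$. Here the $\nu_i$ are normalized.

Property (a) holds for $n=0$. Assume it holds for $n-1$.

*Choice of $u_n$.* For filling $u$, let $\tau(u)$ be $\tau_{n-1}$ with coordinate $n$ replaced by $[\Phi_{n-1}(u)]$. If $[u]$ is close to $[y_1]$, then $\tau(u)\in U_{n-1}$. By Lemma 5.2, we can choose a filling $u_n$ such that:

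* $\tau(u_n)\in U_{n-1}$;
* $\rho(w_k)$ is hyperbolic in $Z_{u_n}$;
* every $g_j$ with $j\le n$ that is hyperbolic in $\Phi_{n-1}S$ is hyperbolic in $\Phi_{n-1}Z_{u_n}$.

*Choice of $W_n$.* The tree $\Phi_{n-1}Z_{u_n}$ lies in $\Phi_{n-1}\mathcal K\subset W_{n-1}$. A small enough open neighbourhood $W_n$ of it satisfies (c) and the conditions on $W_n$ in (b).

*Choice of $m_n$.* Let $V\subset\mathcal P$ be the set of currents dual to no tree of the compact set $\overline{CV}_N\setminus W_{n-1}$. It is open by (F1). By (3), it contains $[\Phi_{n-1}(u_n)]$.

By (4) and Lemma 5.3(1), $\tau_n\to\tau(u_n)$ as $m_n\to\infty$. So for large $m_n$, the point $\tau_n$ lies in $U_{n-1}$ and its coordinate $n$ lies in $V$. By Lemma 5.3(2), we also have $\Phi_n\mathcal K\subset W_n$ for large $m_n$. Fix such an $m_n$.

*Choice of $U_n$.* The coordinates of $\tau_n$ have pairwise disjoint finite supports in $X$. Choose pairwise disjoint clopen sets $X_{n,i}$ containing these supports. A small enough open neighbourhood $U_n$ of $\tau_n$ then satisfies (d), (e) and the condition on $U_n$ in (b).

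This completes the induction.

### The limit

By (b), $\bigcap_nW_n$ is a single projective class. Let $T\in\overline{cv}_N$ represent it. Let $(\mu_1,\dots,\mu_k)$ be an accumulation point of $(\tau_n)$, with each $\mu_i$ normalized. By (a) and (b), this point lies in every $U_n$.

*Each $\mu_i$ is dual to $T$.* Every coordinate of $\tau_n$ is dual to $\Phi_nS$. This tree lies in $W_n$, so $\Phi_nS\to T$ projectively. Now apply (F1).

*Each $\mu_i$ is dual only to multiples of $T$.* By (d), a tree dual to $\mu_i$ lies in $W_{n-1}$ for every $n\equiv i \pmod k$. So it is a multiple of $T$.

*The $\mu_i$ are pairwise mutually singular.* By (e) and the Borel–Cantelli lemma, $\mu_i$ is concentrated on $\liminf_nX_{n,i}$. These $k$ sets are pairwise disjoint.

*The action on $T$ is free.* Let $g\ne1$. Suppose that $h_n=\Phi_n^{-1}(g)$ is elliptic in $S$ for all $n\ge n_0$. For these $n$, the element $h_{n+1}=\rho^{-1}D_{u_{n+1}}^{-m_{n+1}}(h_n)$ is conjugate to $\rho^{-1}(h_n)$. So $\rho^{-j}(h_{n_0})$ is elliptic in $S$ for all $j\ge0$, contrary to Lemma 5.1(3). Hence $g$ is hyperbolic in $\Phi_nS$ for infinitely many $n$. By (c), it is hyperbolic in $T$.

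*The tree $T$ has dense orbits.* Otherwise (F4) gives a simplicial tree $T_0$. It has trivial edge stabilizers, so it lies in $\overline{cv}_N$. We have $\|g\|_{T_0}\le\|g\|_T$ for all $g$. By density of counting currents, $\langle T_0,\mu_1\rangle\le\langle T,\mu_1\rangle=0$. So $T$ is a multiple of $T_0$. Then $T$ is free and simplicial, so $L(T)$ is empty. This contradicts $\operatorname{supp}\mu_1\subset L(T)$.

*The $\mu_i$ are exactly the ergodic dual currents.* By Theorem A, $T$ has at most $k$ ergodic dual currents. By ergodic decomposition, every dual current is a nonnegative combination of them. The $k$ currents $\mu_i$ are mutually singular, so they use pairwise disjoint nonempty sets of ergodic components. Hence there are exactly $k$ ergodic dual currents, namely $\mu_1,\dots,\mu_k$.

*The tree $T$ is arational.* Suppose a nontrivial proper free factor $B$ fixes a point or acts with dense orbits on a subtree. Then there are nontrivial $b_j\in B$ with $\|b_j\|_T\to0$. Let $\nu$ be an accumulation point of $([b_j])$ in $\mathcal P$. Then $\nu$ is dual to $T$. It is also dual to the Bass–Serre tree $S_B$ of a splitting $F=B*B'$.

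Write $\nu=\sum_i c_i\mu_i$ with $c_i\geq0$. Any $\mu_i$ with $c_i>0$ is dual to $S_B$. So $S_B$ is a multiple of $T$, which contradicts freeness.

This proves Theorem B. ∎

**Remark.** Each $\mu_i$ is a projective limit of counting currents of basis elements. So these currents lie in the minimal closed $\mathrm{Out}(F)$-invariant set of currents used in [BFK].

### Proof of Corollary C

For free trees, part 1 follows from Theorems A and B. It remains to bound the number of ergodic currents dual to a non-free arational tree.

Such a tree is dual to a minimal filling measured lamination $\lambda$ on a compact, possibly non-orientable, surface $\Sigma$ with one boundary component [Re]. Here $\chi(\Sigma)=1-N$. Its dual lamination consists of $\lambda$, the boundary curve, and countably many non-periodic leaves in the complementary regions (see [BR, §4]). These last leaves carry no mass. So its ergodic dual currents are the boundary curve and the ergodic transverse measures of $\lambda$.

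A lamination with no one-sided closed leaf has at most $c^+$ ergodic transverse measures, where $c^+$ is the maximal number of components of an essential two-sided multicurve in $\Sigma$. This is due to Levitt in the orientable case and to [EGPS] in general. Each piece $P$ of the complement of such a multicurve has $\chi(P)<0$, and so has at most $3|\chi(P)|$ boundary circles. Hence $2c^++1\le3(N-1)$. The number of ergodic dual currents is therefore at most
$$c^++1\le(3N-2)/2\le2N-2.$$

For part 2, take the tree $T$ of Theorem B. For an arational tree, the simplex of length measures is identified with the set of projective classes of trees having the same dual lamination (see [BR] and [BFK, §1]). Every such tree is dual to $\mu_1$, so it is a multiple of $T$. ∎
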